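# A short proof of the Maekawa–Miura factorization theorem, and a correction to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maekawa and Miura factorized two classes of elliptic operators with rough $t$-independent coefficients into first-order operators. We give a short proof of their theorem. We first show that, for every elliptic matrix, all its conclusions follow from $H^1\to L^2$ bounds for the two Dirichlet–Neumann maps. For Hermitian matrices these bounds follow from Pythagoras' theorem. For the second class they follow from integration by parts and the Kato square root theorem. The original proof also uses the ellipticity of an auxiliary matrix, which it asserts to be automatic. We show by a counterexample that the theorem is false without this hypothesis.

## 1. Introduction

### Setting and results

Let $A(x)$, $x\in\mathbb R^d$, be a measurable complex matrix with
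$$
A=\begin{pmatrix}A'&r_1\\ r_2^\top&b\end{pmatrix},\qquad \operatorname{Re}(A\eta\cdot\bar\eta)\ge\nu|\eta|^2\quad(\eta\in\mathbb C^{d+1}),\qquad |A|\le\nu^{-1}.
$$
Write $\nabla=(\nabla_x,\partial_t)$. Let $\mathcal A=-\nabla\cdot A\nabla$ in $L^2(\mathbb R^{d+1})$ and $\mathcal A'=-\nabla_x\cdot A'\nabla_x$ in $L^2(\mathbb R^d)$ be defined by their forms.

Function spaces are over $\mathbb R^d$ unless stated otherwise. We write $\|\cdot\|$ for the $L^2$ norm, $\langle\cdot,\cdot\rangle$ for the inner product and the dualities extending it, and $\|\cdot\|_+$ for the norm of $L^2(\mathbb R^{d+1}_+)$. Put
$$
a(f,g)=\langle A'\nabla_xf,\nabla_xg\rangle,\qquad \mathfrak a(u,v)=\int_0^\infty\langle A\nabla u,\nabla v\rangle\,dt .
$$

Let $\mathcal E$ be the space of functions that belong to $H^1(\mathbb R^d\times(0,h))$ for every $h$ and satisfy $\|\nabla u\|_+<\infty$. Let $\mathcal E_0$ be the subspace where $u(0)=0$. By Lax–Milgram, each $f\in H^{1/2}$ has a unique extension $Ef\in\mathcal E$ with $\mathfrak a(Ef,\cdot)=0$ on $\mathcal E_0$. The Dirichlet–Neumann map $\Lambda:H^{1/2}\to H^{-1/2}$ is defined by
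$$
\langle\Lambda f,v(0)\rangle=\mathfrak a(Ef,v)\qquad(v\in\mathcal E).
$$
Define $E_*$ and $\Lambda_*$ in the same way from $A^*$. On the domain $H^1$, set
$$
T=\Lambda+r_2\cdot\nabla_x,\qquad T_*=\Lambda_*+\bar r_1\cdot\nabla_x,\qquad P=b^{-1}T,\qquad P_*=\bar b^{-1}T_* .
$$

**Theorem 1.** *There is $\delta=\delta(d,\nu)>0$ with the following property. Suppose either that*

- **(i)** *$A$ is Hermitian,*

*or that the following three conditions hold:*

- **(iia)** *For $j=1,2$, $\operatorname{div}r_j=\mu_j+\beta_j$, where $\beta_j\in L^\infty$ and $\mu_j$ has norm at most $\delta$ in $L^{d,\infty}$ (if $d\ge2$) or in the space of finite measures (if $d=1$).*
- **(iib)** *$r_1+r_2$ and $b$ are real.*
- **(iic)** *The matrix $A_1$, obtained from $A$ by replacing each $r_j$ by $\operatorname{Re}r_j$, satisfies $\operatorname{Re}(A_1\eta\cdot\bar\eta)\ge\nu|\eta|^2$.*

*Then:*

- **(a)** *$\Lambda$ and $\Lambda_*$ are bounded from $H^1$ to $L^2$.*
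- **(b)** *$-P$ and $-P_*$, with domain $H^1$, generate strongly continuous analytic semigroups on $L^2$. Moreover $e^{-tP}f=(Ef)(t)$ for $f\in H^{1/2}$.*
- **(c)** *With $Q=b^{-1}(\bar bP_*)^*$, the identities*
$$
\mathcal A'=bQP,\qquad \mathcal A=-b(\partial_t-Q)(\partial_t+P)
$$
*hold with equality of domains. Sums and products have their natural domains.*

This is the main theorem of Maekawa and Miura [MM, Theorem 1.3], except that **(iic) is missing from their statement**. Their proof uses it: the proof of [MM, Theorem 4.8] introduces $A_1$ and asserts that it is elliptic with the same constants as $A$. Under (iib), however, $A-A_1$ is Hermitian, so it changes the real part of the form.

Condition (iic) does follow from (iib) in two main cases.

- If $r_1$ and $r_2$ are real, then $A_1=A$, for any complex $A'$.
- If $A'+(A')^*$ is real, let $H$ be the Hermitian part of $A$. The Hermitian part of $A_1$ is then $(H+\bar H)/2\ge\nu$. This covers $d=1$, real $A'$, and complex symmetric $A'$.

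In general (iic) cannot be omitted, so the statement as printed in [MM] is false.

**Theorem 2.** *For $d=3$ there is a bounded elliptic matrix $A$ with $b=1$, $r_1=\bar r_2$ and $\operatorname{div}r_1=\operatorname{div}r_2=0$ for which conclusion (a) fails.*

Theorem 1 covers every case to which the original argument applies, with all its conclusions.

### Previous work

In the Hermitian case, $L^2$ solvability rests on the Rellich identity; see Jerison–Kenig [JK] and Auscher–Axelsson–McIntosh [AAM]. It fails for general $A$ [KKPT]. Auscher, McIntosh and Mourgoglou [AMM] proved one-sided Rellich estimates for block triangular matrices, using the functional calculus of perturbed Dirac operators. Shkalikov [Sh] factorizes abstract elliptic pencils under a Keldysh–Agmon condition.

The only proof I know that covers both cases of Theorem 1 is the one in [MM]. It first develops the Poisson semigroup in $H^{1/2}$ and several domain criteria. It then uses maximal regularity, Littlewood–Paley estimates, interpolation, and a Duhamel perturbation from $A_1$ to $A$. Both cases also require mollifying the coefficients and invoking a companion paper [MM2] on Lipschitz matrices.

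### What is new

The proof in Sections 2–5 uses none of these steps. Comparing a solution with a delayed copy of itself proves (a) in case (i). The same comparison shows that (a) implies (b) and (c) for *every* elliptic $A$. In case (ii), one integration-by-parts lemma supplies both estimates needed for (a), in all dimensions at once. Theorem 2, proved in Section 6, also appears to be new.

Several ideas come from elsewhere. Identity (4) below is an integrated form of the Rellich identity of [MM]. Deriving a one-sided Rellich estimate from an adjoint square function estimate follows [AR], [HKMP] and [MM]. The delay argument is in the spirit of Nirenberg's translation method and its variational form in [Sa].

### Results used

Besides Lax–Milgram, the trace theorem, and the Hardy and Caccioppoli inequalities, the proof of Theorem 1 uses three results.

- **Kato square root theorem** [AHLMT]. The operator $L=(1+(\mathcal A')^*)^{1/2}$ has domain $H^1$, and $\|Lg\|\simeq\|g\|_{H^1}$.
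- **Sobolev embedding** [Pe]. For $d\ge2$, $\dot H^{1/2}$ embeds in the Lorentz space $L^{2d/(d-1),2}$.
- **Generation criterion** [Lu, Section 2.1]. If $P$ is densely defined and $\|(z+P)^{-1}\|\le C/|z|$ for $\operatorname{Re}z\ge1$, then $-P$ generates a strongly continuous analytic semigroup.

As in [MM], the Kato theorem is used only in case (ii). It cannot be avoided, because it is the special case $r_1=r_2=0$, $b=1$ of Theorem 1.

## 2. Two identities and the delayed solution

Elements of $\mathcal E$ are continuous in $t$ with values in $H^{1/2}$. Since $\|\nabla Ef\|_+\le C\|f\|_{H^{1/2}}$, integration in $t$ gives
$$
\|(Ef)(t)\|\le C(1+t)^{1/2}\|f\|_{H^{1/2}}.\tag{1}
$$
By the definitions, $\operatorname{Re}\langle\Lambda f,f\rangle\ge0$ and $\langle\Lambda f,g\rangle=\mathfrak a(Ef,E_*g)=\langle f,\Lambda_*g\rangle$. We will often use the expansion
$$
\langle A\nabla u,\nabla v\rangle=a(u,v)+\langle r_1u_t,\nabla_xv\rangle+\langle r_2\cdot\nabla_xu+bu_t,v_t\rangle.\tag{2}
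$$

**Lemma 3.** *Let $f\in H^{1/2}$, $u=Ef$ and $f_h=h^{-1}\int_0^hu\,dt\in H^1$. Then*
$$
Tu(t)=-bu_t(t)\qquad\text{for a.e. }t>0,\tag{3}
$$
$$
h\,a(f_h,g)=\langle f-u(h),T_*g\rangle\qquad(g\in H^1).\tag{4}
$$

*Proof.* Since $A$ is independent of $t$, we have $u(s+\cdot)=E(u(s))$. Hence, for $v\in H^1(\mathbb R^d\times(0,h))$,
$$
\langle\Lambda f,v(0)\rangle-\langle\Lambda u(h),v(h)\rangle=\int_0^h\langle A\nabla u,\nabla v\rangle\,dt .
$$
Taking $v=g$ and using (2) gives (4). It also shows that $\phi(t)=\langle\Lambda u(t),g\rangle$ satisfies $-\phi'=\langle A\nabla u,\nabla g\rangle$. Taking $v=tg$ then gives
$$
-(t\phi)'=-t\phi'+\langle r_2\cdot\nabla_xu+bu_t,g\rangle .
$$
This proves (3), since $H^1$ is separable. ∎

For $f\in H^1$ and $u=Ef$, define the *delayed solution* $u^h$ and the difference $w$ by
$$
u^h(t)=\begin{cases}f,&0\le t\le h,\\ u(t-h),&t\ge h,\end{cases}\qquad\qquad w=u^h-u .
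$$
Then $w\in\mathcal E_0$, so $\mathfrak a(u,w)=0$. Since $u=f-w$ on $(0,h)$,
$$
\frac1h\int_0^h\|\nabla u\|\,dt\le\|\nabla_xf\|+h^{-1/2}\|\nabla w\|_+ .\tag{5}
$$

## 3. Proof of (a) for Hermitian matrices

Let $f\in H^1$. The form $\mathfrak a$ is now Hermitian, and $u$ is orthogonal to $w$. By Pythagoras' theorem,
$$
\nu\|\nabla w\|_+^2\le\mathfrak a(w,w)=\mathfrak a(u^h,u^h)-\mathfrak a(u,u)=h\,a(f,f).
$$
By (3), $\|\Lambda u(t)\|\le C\|\nabla u(t)\|$. So (5) gives $\|\Lambda f_h\|\le C\|\nabla_xf\|$. As $h\to0$, we have $\Lambda f_h\to\Lambda f$ in $H^{-1/2}$. Therefore $\|\Lambda f\|\le C\|\nabla_xf\|$. Since $\Lambda_*=\Lambda$, this proves (a). ∎

## 4. Conclusion (a) implies the rest

**Proposition 4.** *For every bounded elliptic $A$, (a) implies (b) and (c).*

*Proof.* By (a), $P$ and $P_*$ are bounded from $H^1$ to $L^2$. Identity (3) reads $u_t=-Pu$.

**Step 1: factorization of $\mathcal A'$.** Let $f,g\in H^1$, and let $u$, $w$ be as in Section 2. The part of $\mathfrak a(u^h,w)$ coming from $t>h$ is
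$$
\langle\Lambda f,w(h)\rangle=\int_0^h\langle\Lambda f,w_t\rangle\,dt .
$$
Using (2) on $(0,h)$, we get
$$
\mathfrak a(w,w)=\mathfrak a(u^h,w)=\int_0^h\big(a(f,w)+\langle Tf,w_t\rangle\big)\,dt .
$$
Hence $\|\nabla w\|_+\le Ch^{1/2}\|f\|_{H^1}$. By (5), $f_h$ stays bounded in $H^1$ as $h\to0$, so it converges to $f$ weakly in $H^1$.

Integrating $u_t=-Pu$ gives $f-u(h)=hPf_h$. So (4) says $a(f_h,g)=\langle Pf_h,T_*g\rangle$, and in the limit
$$
a(f,g)=\langle Pf,T_*g\rangle\qquad(f,g\in H^1).\tag{6}
$$
Thus $f\in D(\mathcal A')$ if and only if $Pf\in D((T_*)^*)$, and in that case $\mathcal A'f=(T_*)^*Pf=bQPf$.

**Step 2: the semigroups.** Expanding the left side below and using (6), we find for $z\in\mathbb C$ that
$$
\langle b(z+P)f,(z+P_*)g\rangle=\Big\langle A\binom{\nabla_xf}{zf},\binom{\nabla_xg}{zg}\Big\rangle+2\operatorname{Re}z\,\langle\Lambda f,g\rangle.\tag{7}
$$
Let $\operatorname{Re}z\ge1$ and $g=f$. The real part of the right side is at least $\nu(\|\nabla_xf\|^2+|z|^2\|f\|^2)$. Also $\|(z+P_*)f\|\le C(\|\nabla_xf\|+|z|\|f\|)$. Therefore
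$$
\|\nabla_xf\|+|z|\|f\|\le C\|(z+P)f\| .
$$
So $z+P:H^1\to L^2$ is injective with closed range.

The range contains every $k\in H^{1/2}$. Indeed, by (1) the integral $f=\int_0^\infty e^{-zt}Ek\,dt$ converges in $H^1$, and
$$
Pf=-\int_0^\infty e^{-zt}\,\partial_tEk\,dt=k-zf .
$$
Thus $z+P$ is bijective and $\|(z+P)^{-1}\|\le C/|z|$. The generation criterion applies to $P$, and by symmetry to $P_*$. Finally, $Ek$ is a strong solution of $u_t=-Pu$, so it equals $e^{-tP}k$.

**Step 3: factorization of $\mathcal A$.** Let $u,v\in H^1(\mathbb R^{d+1})$ and $y=(\partial_t+P)u$. Plancherel's theorem in $t$ and (7) with $z=i\tau$ give
$$
\int_{\mathbb R}\langle A\nabla u,\nabla v\rangle\,dt=\int_{\mathbb R}\big(\langle by,v_t\rangle+\langle y,T_*v\rangle\big)\,dt.\tag{8}
$$
If $y_t$ and $Qy$ belong to $L^2(\mathbb R^{d+1})$, then (8) shows that $u\in D(\mathcal A)$ and $\mathcal Au=-b(y_t-Qy)$.

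Conversely, let $u\in D(\mathcal A)$, and let $D_h$ be the difference quotient in $t$. Testing with $D_{-h}D_hu$ gives
$$
\nu\|\nabla D_hu\|_{L^2(\mathbb R^{d+1})}\le\|\mathcal Au\|_{L^2(\mathbb R^{d+1})}.
$$
So $u_t\in H^1(\mathbb R^{d+1})$, and hence $y_t\in L^2(\mathbb R^{d+1})$. Taking $v=\chi(t)g$ in (8), we obtain
$$
\langle y(t),T_*g\rangle=\langle(\mathcal Au+by_t)(t),g\rangle
$$
for a.e. $t$ and all $g\in H^1$. Hence $y(t)\in D(Q)$ and $bQy=\mathcal Au+by_t\in L^2(\mathbb R^{d+1})$. ∎

## 5. Proof of (a) in case (ii)

The hypotheses are invariant under $A\mapsto A^*$, so it suffices to bound $\Lambda_*$.

The dilation $A(x)\mapsto A(\varepsilon x)$ preserves $\nu$, the norms of the $\mu_j$, and the validity of (a). It multiplies $\|\beta_j\|_\infty$ by $\varepsilon$. We may therefore assume $\|\beta_j\|_\infty\le\delta$. In this section, constants depend only on $d$ and $\nu$, and $\int$ without limits or domain means $\int_0^\infty dt$.

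For $\mu=\mu_j$ we have
$$
\|f\|_\mu^2:=\int_{\mathbb R^d}|f|^2\,d|\mu|\le C\delta\,\|f\|\,\|\nabla_xf\|\qquad(f\in H^1).\tag{9}
$$
For $d=1$ this follows from $\|f\|_\infty^2\le\|f\|\|f'\|$. For $d\ge2$ it follows from Hölder's inequality in Lorentz spaces, the Sobolev embedding, and $\|f\|_{\dot H^{1/2}}^2\le\|f\|\|\nabla_xf\|$.

### Damped solutions

A *damped solution* for $A$ is a weak solution $u\in H^1(\mathbb R^{d+1}_+)$ of $-\nabla\cdot A\nabla u+u=0$. There is exactly one for each trace in $H^{1/2}$. Put
$$
m(t)=\int_t^\infty\big(\|\nabla u\|^2+\|u\|^2\big)\,ds,\qquad S(u)^2=\int m=\int t\big(\|\nabla u\|^2+\|u\|^2\big).
$$
We need three elementary facts.

*Decay.* The Lax–Milgram estimate on $\mathbb R^d\times(t,\infty)$ gives, for a.e. $t$,
$$
m(t)\le C\|u(t)\|_{H^{1/2}}^2\le-Cm'(t).
$$
So $m(t)\le e^{-c(t-s)}m(s)$ for $t\ge s$. In particular $S(u)<\infty$. Since $\|u(t)\|^2\le m(t)$ and $m(1)\le S(u)^2$, we also get
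$$
\int(1+t)^{1/2}\|u\|\le CS(u).\tag{10}
$$

*Regularity in $t$.* Difference quotients of $u$ in $t$ are again damped solutions. Caccioppoli's inequality, with a cutoff in $t$, therefore gives
$$
\int_{2s}^\infty\big(\|\nabla u_t\|^2+\|u_t\|^2\big)\,dt\le Cs^{-2}\int_s^{2s}\|u_t\|^2\,dt .
$$
Multiplying by $s^2$ and integrating in $s$ yields
$$
\int t^3\|u_t\|_{H^1}^2\le CS(u)^2.\tag{11}
$$

*Testing.* Let $v$ be a damped solution, possibly for another matrix. Testing the equation of $u$ with $tv$ gives
$$
\int\langle r_2\cdot\nabla_xu+bu_t,v\rangle=-\int t\big(\langle A\nabla u,\nabla v\rangle+\langle u,v\rangle\big)=O\big(S(u)S(v)\big).\tag{12}
$$

The next lemma is the only place where (iia) is used.

**Lemma 5.** *Let $u,v$ be damped solutions for two $t$-independent matrices with ellipticity constant $\nu$. Let $r$ be $r_2$ or $\bar r_1$. Then*
$$
\int\langle r\cdot\nabla_xu,v\rangle=\int t\big(\langle ru_t,\nabla_xv\rangle-\langle r\cdot\nabla_xu,v_t\rangle\big)+O\big(\delta S(u)S(v)\big).
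$$

*Proof.* Write $\operatorname{div}r=\mu+\beta$ and $\phi=\langle r\cdot\nabla_xu,v\rangle$. By (11) we may differentiate $\phi$ for $t>0$. Integration by parts in $x$, which extends to $H^1$ functions by (9), gives
$$
-\phi'=\langle ru_t,\nabla_xv\rangle-\langle r\cdot\nabla_xu,v_t\rangle+\langle\beta u_t,v\rangle+\int_{\mathbb R^d}u_t\bar v\,d\mu .
$$
Clearly $\int t|\langle\beta u_t,v\rangle|\le\delta S(u)S(v)$. For the last term, (9) and (11) give
$$
\int\|tu_t\|_\mu^2\le C\delta\int t^{1/2}\|u_t\|\cdot t^{3/2}\|\nabla_xu_t\|\le C\delta S(u)^2 .
$$
Since $v(t)=-\int_t^\infty v_t\,ds$ in $H^1$, Hardy's inequality and the same estimate for $v$ give
$$
\int\|v\|_\mu^2\le4\int\|tv_t\|_\mu^2\le C\delta S(v)^2 .
$$
So $\int\|tu_t\|_\mu\|v\|_\mu\le C\delta S(u)S(v)$.

Thus $\phi$ and $t\phi'$ are both integrable, which forces $t\phi\to0$ at $0$ and at $\infty$. Hence $\int\phi=-\int t\phi'$, and the lemma follows. ∎

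### The square function estimate

Take $v=u$ in (12) and apply Lemma 5 with $r=r_2$. The term $\langle r_2\cdot\nabla_xu,u_t\rangle$ cancels against the same term in (2), leaving
$$
\int t\Big(a(u,u)+\langle(r_1+r_2)u_t,\nabla_xu\rangle+\langle bu_t,u_t\rangle+\|u\|^2\Big)=-\int\langle bu_t,u\rangle+O\big(\delta S(u)^2\big).
$$
By (iib), the real part of this identity is
$$
\int t\big(\operatorname{Re}\langle A_1\nabla u,\nabla u\rangle+\|u\|^2\big)=\tfrac12\langle bu(0),u(0)\rangle+O\big(\delta S(u)^2\big).
$$
By (iic), the left side is at least $\nu S(u)^2$. We fix $\delta=\delta(d,\nu)\le1$ small enough to absorb the error, and obtain
$$
S(u)\le C\|u(0)\|.\tag{13}
$$

### The bound for $\Lambda_*$

Let $f\in H^{1/2}$, and let $u$ be the damped solution for $A$ with $u(0)=f$. Let $L=(1+(\mathcal A')^*)^{1/2}$ and $g\in D(L^2)$. Put
$$
G=e^{-tL}g,\qquad v=-G_t=e^{-tL}Lg .
$$
Since $D(L)=H^1$ and $e^{-tL}$ decays exponentially, $G$ and $v$ belong to $H^1(\mathbb R^{d+1}_+)$. Since $v_{tt}=L^2v$, the function $v$ is a damped solution for the block matrix $\operatorname{diag}((A')^*,1)$. That matrix satisfies (iia)–(iic) trivially. By (13) and the Kato theorem,
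$$
S(u)\le C\|f\|,\qquad S(v)\le C\|Lg\|\le C\|g\|_{H^1}.\tag{14}
$$

Test the equation of $u$ with $E_*g-G\in\mathcal E_0$. A cutoff in $t$ justifies this, by (1) and the exponential decay of $m$. We get
$$
\langle f,\Lambda_*g\rangle=\mathfrak a(u,E_*g)=\int\big(\langle A\nabla u,\nabla G\rangle+\langle u,G\rangle\big)-\int\langle u,E_*g\rangle .
$$
Now expand by (2), use $a(u,G)+\langle u,G\rangle=\langle u,L^2G\rangle=-\langle u,v_t\rangle$, and integrate the $r_1$ term by parts in $t$:
$$
\begin{aligned}
\langle f,\Lambda_*g\rangle={}&-\int\langle u,v_t\rangle-\int\langle r_2\cdot\nabla_xu+bu_t,v\rangle+\int\langle u,\bar r_1\cdot\nabla_xv\rangle\\
&-\langle r_1f,\nabla_xg\rangle-\int\langle u,E_*g\rangle .
\end{aligned}
$$
The five terms are estimated as follows.

1. The first is $O(S(u)S(v))$, by (12) for the block matrix with $u$ and $v$ interchanged.
2. The second is $O(S(u)S(v))$, by (12).
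3. The third is $O(S(u)S(v))$, by Lemma 5 with $u$ and $v$ interchanged.
4. The fourth is $O(\|f\|\|g\|_{H^1})$.
5. The fifth is $O(S(u)\|g\|_{H^1})$, by (1) and (10).

By (14), $|\langle f,\Lambda_*g\rangle|\le C\|f\|\|g\|_{H^1}$. Since $D(L^2)$ is dense in $D(L)=H^1$, this proves (a). Together with Section 3 and Proposition 4, it completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We construct a solution of $\nabla\cdot A\nabla u=0$ that has finite energy away from the origin and whose norm $\|u(t)\|$ is a positive power of $t$.

We use the operator pencil method for conical singularities. We also use the known phenomenon that constant complex coefficients can produce strong singularities in a plane angle. Both are described in [KMR]. Here such a plane equation arises as a limit, and we compute everything we need about it.

### The matrix

In $\mathbb R^3$, let $\rho=|x|$ and $\zeta=(x_1+ix_2)/\sqrt2$. For $n\in\mathbb N$ put
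$$
N=\zeta\,\partial_3-\frac{x_3}{\sqrt2}(\partial_1+i\partial_2),\qquad X=\frac n\rho N .
$$
The field $N$ is divergence free and $N\rho=0$. So $X$ is a bounded divergence-free field on $\mathbb R^3$.

Fix $\epsilon>0$ by $\epsilon/(2+\epsilon)=e^{-2\pi}$, and write $\nabla_{\tan}u=\nabla_xu-u_\rho\,x/\rho$. Define $A$ by
$$
\begin{aligned}
A\nabla u\cdot\overline{\nabla v}={}&(u_t-Xu)\overline{(v_t-Xv)}+\epsilon\,Xu\,\overline{Xv}+u_\rho\bar v_\rho+\tfrac1n\nabla_{\tan}u\cdot\overline{\nabla_{\tan}v}\\
&+i\big(Xu\,\bar v_\rho+u_\rho\overline{Xv}\big).
\end{aligned}
$$
For $v=u$ the second line is purely imaginary, so $A$ is bounded and elliptic for each $n$. Moreover $b=1$, $r_2=-X$ and $r_1=-\bar X$. We show that (a) fails for large $n$.

### Separation of variables

The spherical harmonics $\omega_1=\zeta/\rho$, $\omega_2=x_3/\rho$, $\omega_3=-\bar\zeta/\rho$ are orthogonal on the sphere and have equal norms. Their span is invariant under $N$ and under its formal adjoint $N^*=-\bar N$. In this basis,
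$$
N(U_1,U_2,U_3)=(U_2,U_3,0),\qquad N^*(U_1,U_2,U_3)=(0,U_1,U_2).
$$
With $Y=\partial_t-i\partial_\rho$, the definition of $A$ gives
$$
-\nabla\cdot A\nabla u=-(u_t-Xu)_t-\rho^{-2}\big(\rho^2(u_\rho+iXu)\big)_\rho+X^*\big((1+\epsilon)Xu-Yu\big)-\frac{\Delta_{S^2}u}{n\rho^2}.
$$
Substitute $u=\rho^{-1}\sum_jU_j(\rho,t)\,\omega_j$ and set $V=nNU/\rho$. After multiplication by $\rho$, the right side becomes
$$
-U_{tt}-U_{\rho\rho}+\Big(Y-\frac i\rho\Big)V+\frac n\rho N^*\Big[(1+\epsilon)V-\Big(Y+\frac i\rho\Big)U\Big]+\frac{2U}{n\rho^2}.
$$

Write $(\rho,t)=R(\cos\theta,\sin\theta)$ with $\theta\in I=(0,\pi/2)$, and take $U=R^\lambda F(\theta)$. Then $YU=R^{\lambda-1}Y_\lambda F$, where $Y_\lambda=e^{i\theta}(\partial_\theta-i\lambda)$. On the arc $R=1$, with $\rho=\cos\theta$ and $W=nNF/\rho$, the last display equals
$$
\mathcal L_n(\lambda)F=-F''-\lambda^2F+\Big(Y_{\lambda-1}-\frac i\rho\Big)W+\frac n\rho N^*\Big[(1+\epsilon)W-\Big(Y_\lambda+\frac i\rho\Big)F\Big]+\frac{2F}{n\rho^2}.\tag{15}
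$$
By Hardy's inequality, $\mathcal L_n(\lambda)$ is bounded from $H^1_0(I;\mathbb C^3)$ to $H^{-1}(I;\mathbb C^3)$.

Let $\|\cdot\|_I$ be the norm of $L^2(I)$. Since $Y_{-1}W=(e^{i\theta}W)'$, integration by parts gives
$$
\begin{aligned}
\operatorname{Re}\langle\mathcal L_n(0)F,F\rangle&=\int_I\Big(|F'|^2-2\cos\theta\,\operatorname{Re}(F'\cdot\bar W)+(1+\epsilon)|W|^2+\frac{2|F|^2}{n\rho^2}\Big)d\theta\\
&\ge c\big(\|F'\|_I^2+\|W\|_I^2\big),
\end{aligned}
$$
with $c>0$ independent of $n$. The difference
$$
\mathcal L_n(\lambda)F-\mathcal L_n(0)F=-\lambda^2F-i\lambda e^{i\theta}\big(W+nN^*F/\rho\big)
$$
is bounded from $H_0^1$ to $L^2$, hence compact into $H^{-1}$. So $\mathcal L_n(\lambda)$ is Fredholm of index zero. The pairing of this difference with $F$ has modulus at most $|\lambda|^2\|F\|_I^2+2|\lambda|\|F\|_I\|W\|_I$. Therefore, uniformly in $n$ and $|\lambda|\le1$,
$$
\|F'\|_I+\|W\|_I\le C\big(\|F\|_I+\|\mathcal L_n(\lambda)F\|_I\big).\tag{16}
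$$

### The limit equation

Consider the constant-coefficient operator
$$
\mathcal L_\infty=-\partial_t^2-\partial_\rho^2+\frac{Y^2}{1+\epsilon}=-\frac1{1+\epsilon}(\partial_t-i\partial_\rho)\big(\epsilon\partial_t+i(2+\epsilon)\partial_\rho\big).
$$
Define $\mathcal L_\infty(\lambda)$ by $\mathcal L_\infty(R^\lambda\phi)=R^{\lambda-2}\mathcal L_\infty(\lambda)\phi$. This is a scalar second-order differential operator on $\bar I$. Its coefficients are smooth, and its leading coefficient $-1+e^{2i\theta}/(1+\epsilon)$ does not vanish.

For $\lambda\ne0$, its null solutions are spanned by the restrictions to the arc of the principal powers
$$
(t-i\rho)^\lambda\qquad\text{and}\qquad(t+ie^{-2\pi}\rho)^\lambda .
$$
These agree at $\rho=0$. They agree at $t=0$ exactly when $e^{\lambda\pi(i-2)}=1$. So the nonzero Dirichlet eigenvalues of the pencil are the nonzero integer multiples of
$$
\lambda_0=\frac{-2+4i}{5}.
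$$

**Lemma 6.** *Along a sequence $n\to\infty$, suppose that $|\lambda_n|\le1$, $\lambda_n\to\lambda$, and $\psi_n\to\psi$ in $L^2(I)$. Suppose that $F_n\in H_0^1(I;\mathbb C^3)$ is bounded in $L^2$ and $\mathcal L_n(\lambda_n)F_n=(\psi_n,0,0)$. Then a subsequence of $F_n$ converges in $L^2$ to $(\phi,0,0)$, where $\phi\in H_0^1(I)$ and $\mathcal L_\infty(\lambda)\phi=\psi$.*

*Proof.* By (16), along a subsequence $F_n$ converges weakly in $H^1_0$ and strongly in $L^2$, and $W_n=nNF_n/\rho$ converges weakly in $L^2$. Let $\sigma$ be the first component of the limit of $W_n$. Since $NF_n=\rho W_n/n\to0$, the limit of $F_n$ has the form $(\phi,0,0)$.

Divide the second row of (15) by $n$ and pass to the limit in distributions on $I$. This gives
$$
(1+\epsilon)\sigma=(Y_\lambda+i/\rho)\phi .
$$
The first row contains no $N^*$ term, and its limit is
$$
-\phi''-\lambda^2\phi+(Y_{\lambda-1}-i/\rho)\sigma=\psi .
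$$
Since $Y(1/\rho)=i/\rho^2$, we have $(Y-i/\rho)(Y+i/\rho)=Y^2$. Eliminating $\sigma$ therefore gives $\mathcal L_\infty(\lambda)\phi=\psi$. ∎

Let $D$ be the closed disc $|\lambda-\lambda_0|\le1/20$. It lies in the unit disc and in the strip $-\frac12<\operatorname{Re}\lambda<0$. The only Dirichlet eigenvalue of the limit pencil in $D$ is $\lambda_0$.

**Lemma 7.** *For every large $n$ there is $\lambda\in D$ such that $\mathcal L_n(\lambda)$ has a nontrivial kernel.*

*Proof.* Otherwise $\mathcal L_n(\lambda)$ is invertible throughout $D$ for a sequence $n\to\infty$. By the Fredholm alternative, there is $\psi\in L^2(I)$ such that $\mathcal L_\infty(\lambda_0)\phi=\psi$ has no solution in $H^1_0(I)$. Set
$$
F_n(\lambda)=\mathcal L_n(\lambda)^{-1}(\psi,0,0).
$$
This function is holomorphic near $D$, and Lemma 6 forces $\|F_n(\lambda_0)\|_I\to\infty$.

By the maximum principle, there are $\lambda_n\in\partial D$ with $M_n=\|F_n(\lambda_n)\|_I\to\infty$. Pass to a subsequence along which $\lambda_n$ converges, and apply Lemma 6 to $F_n(\lambda_n)/M_n$. We obtain a Dirichlet eigenfunction of the limit pencil, of norm one, with eigenvalue on $\partial D$. This is a contradiction. ∎

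### Conclusion

Fix $n$ and $\lambda$ as in Lemma 7, and take $F\ne0$ with $\mathcal L_n(\lambda)F=0$. Put
$$
u=\rho^{-1}R^\lambda\sum_jF_j(\theta)\,\omega_j .
$$
Since $\operatorname{Re}\lambda<0$, Hardy's inequality gives, for every $s>0$,
$$
\iint_{R>s}|\nabla u|^2\,dx\,dt\le C\int_s^\infty R^{2\operatorname{Re}\lambda-1}dR\int_I\Big(|F'|^2+\frac{|F|^2}{\cos^2\theta}\Big)d\theta<\infty .
$$
The substitution $\rho=t\cot\theta$ gives
$$
\|u(t)\|^2=c\,t^{1+2\operatorname{Re}\lambda}\int_I|F|^2(\sin\theta)^{-2-2\operatorname{Re}\lambda}\,d\theta .
$$
The last integral is positive, and it is finite by Hardy's inequality.

The function $u$ solves $\nabla\cdot A\nabla u=0$ away from the axis $x=0$. A line has zero $H^1$ capacity in $\mathbb R^4$, so $u$ is a weak solution in the whole half-space. Hence $u(s+\cdot)=E(u(s))$ for every $s>0$.

If (a) held, Proposition 4 would give $u(1+s)=e^{-P}u(s)$, and therefore
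$$
(1+s)^{1+2\operatorname{Re}\lambda}\le C\,s^{1+2\operatorname{Re}\lambda}\qquad(s>0).
$$
Since $1+2\operatorname{Re}\lambda>0$, this fails as $s\to0$. Theorem 2 is proved. ∎

## References

- [AAM] P. Auscher, A. Axelsson, A. McIntosh, *Solvability of elliptic systems with square integrable boundary data*, Ark. Mat. 48 (2010).
- [AHLMT] P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, *The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$*, Ann. of Math. 156 (2002).
- [AMM] P. Auscher, A. McIntosh, M. Mourgoglou, *On $L^2$ solvability of BVPs for elliptic systems*, arXiv:1212.3931.
- [AR] P. Auscher, A. Rosén, *Weighted maximal regularity estimates and solvability of nonsmooth elliptic systems, II*, Anal. PDE 5 (2012).
- [HKMP] S. Hofmann, C. Kenig, S. Mayboroda, J. Pipher, *The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients*, arXiv:1301.5209.
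- [JK] D. Jerison, C. Kenig, *The Dirichlet problem in nonsmooth domains*, Ann. of Math. 113 (1981).
- [KKPT] C. Kenig, H. Koch, J. Pipher, T. Toro, *A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations*, Adv. Math. 153 (2000).
- [KMR] V. Kozlov, V. Maz'ya, J. Rossmann, *Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations*, Amer. Math. Soc., 2001.
- [Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.
- [MM] Y. Maekawa, H. Miura, *On domain of Poisson operators and factorization for divergence form elliptic operators*, arXiv:1307.6517 (2013). All numbering and all comments above refer to this arXiv version.
- [MM2] Y. Maekawa, H. Miura, *On Poisson operators and Dirichlet–Neumann maps in $H^s$ for divergence form elliptic operators with Lipschitz coefficients*, arXiv:1307.8151.
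- [Pe] J. Peetre, *Espaces d'interpolation et théorème de Soboleff*, Ann. Inst. Fourier 16 (1966).
- [Sa] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).
- [Sh] A. A. Shkalikov, *Operator Pencils and Half-range Problem in Operator Theory*, arXiv:1912.04813, Section 12.7.
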